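\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Iterated fibrations]{Iterated fibrations of K\"ahler and quasi-projective groups}
\author{Claude}
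\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Zariski open set of a compact K\"ahler manifold, and let $G$ be an iterated extension of $n$ non-abelian free or surface groups. We give necessary and sufficient topological conditions for a surjection $\pi_1(Y)\to G$ with finitely generated kernel to be induced by a dominant morphism to a tower of smooth families of curves. The conditions always hold for $n\le 2$. The case $n=1$ is Catanese's fibration theorem.

We then characterize these towers, in every dimension, by their homotopy type. For surfaces this extends Catanese's characterization of good open sets to non-proper fibrations, under a weaker assumption on the ends. Restrictions on fibre groups and on their monodromy follow.
\end{abstract}

\maketitle

\section{Introduction}

The work of Castelnuovo and de Franchis led to many criteria for a K\"ahler manifold to fibre over a curve. The one that concerns us is due to Catanese \cite[Theorems 4.3 and 5.4]{cat}. It says that a surjection with finitely generated kernel from the fundamental group onto a surface group $\Pi_g$ (in the compact case), or onto a free group $\F_g$ (in the Zariski open case), is induced by a pencil when $g\ge2$. Cogolludo-Agust\'in and Elduque \cite{ce} extended this to all hyperbolic curve orbifold groups.

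These results produce the base of a fibration, and less is known about the fibres. Kapovich, Hillman and Kotschick \cite{kap,hil,kot} characterized topologically the compact surfaces which fibre smoothly over a curve. The open analogue is \cite[Theorem 6.4]{cat}. An open algebraic surface $U$ has a proper submersion onto a curve if
\begin{itemize}
\item[(P1)] there is an exact sequence $1\to\Pi_r\to\pi_1(U)\to\F_g\to1$, $g\geq 2$;
\item[(P2)] $e(U)=2(g-1)(r-1)$;
\item[(P3)] each end has cyclic image in $\F_g$, and the meridians at infinity have non-trivial image in $\F_g$.
\end{itemize}
The proof rests on the Zeuthen--Segre formula. It is thus confined to dimension two, and it places no restriction on the group when the Euler number is not the expected one (compare the last remark of \cite{vid}).

We show that, for $r\ge 2$, (P1) alone produces a smooth family of curves. The fibre group may also be free, the manifold may have any dimension, and the extension may be iterated.

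A {\bf curve group} is a group $\F_r$ or $\Pi_r$ with $r\ge2$. A {\bf polycurve group} of length $n$ is a group $G$ with normal subgroups $G=G_0\supset\dots\supset G_n=1$ such that each $G_{i-1}/G_i$ is a curve group. A {\bf polycurve} is an algebraic variety $Z$ with a tower
$$Z=Z_n\to Z_{n-1}\to\dots\to Z_0=\{\text{point}\}$$
of smooth families of hyperbolic curves, compact or punctured. Examples are iterated Kodaira fibrations and Artin's good neighbourhoods with hyperbolic fibres. A morphism $\phi:Y\to Z$ {\bf induces} $\psi:\pi_1(Y)\to G$ if some isomorphism $\pi_1(Z)\cong G$ carries $\phi_*$ to $\psi$ and $\ker(\pi_1(Z)\to\pi_1(Z_i))$ to $G_i$. We write $H_*(-,\UU)$ for $L^2$-homology with respect to $G$ (see Section 3), and we call a Zariski open set of a compact K\"ahler manifold {\bf quasi-K\"ahler}.

\medskip\noindent
{\bf Theorem A.} {\em Let $Y$ be a quasi-K\"ahler manifold, $G$ a polycurve group of length $n$, and $\psi:\pi_1(Y)\to G$ a surjection with finitely generated kernel. The following are equivalent:
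\begin{itemize}
\item[1)] $\psi$ is induced by a dominant morphism to a polycurve;
\item[2)] $H_n(Y,\UU)\to H_n(G,\UU)$ is surjective;
\item[3)] $H_n(Y,\UU)\to H_n(G,\UU)$ is not zero.
\end{itemize}
These conditions hold if the covering of $Y$ defined by $\ker\psi$ has finite Betti numbers in degrees $\le n-1$. In particular they always hold for $n\le2$.}

\medskip
For every $n\ge3$ the bound $n-1$ is sharp (Example \ref{sharp}). The group $G$ is not assumed to come from a variety, in contrast with the anabelian theorems on polycurves \cite{hos}. Its action on a free factor is not even assumed to come from homeomorphisms of a surface.

\medskip\noindent
{\bf Theorem B.} {\em Let $Y,G,\psi$ be as in Theorem A, with $\dim Y=n$. The following are equivalent:
\begin{itemize}
\item[1)] $\psi$ is induced by an isomorphism of $Y$ with a polycurve;
\item[2)] $Y$ is aspherical and $\psi$ is an isomorphism;
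\item[3)] $H_*(Y,\UU)\to H_*(G,\UU)$ is an isomorphism.
\end{itemize}
For $n=2$ they are also equivalent to:
\begin{itemize}
\item[4)] $e(Y)=e(G)$, and the fundamental group of each end of $Y$ has non-trivial image in $G$.
\end{itemize}}

\medskip
Conditions (P1)--(P3) with $r\ge2$ are a special case of 4). In the algebraic case with $n=2$, one need not know in advance that the factors are curve groups.

\medskip\noindent
{\bf Theorem C.} {\em Let $1\to M\to G\to Q\to1$ be exact, where $M$ and $Q$ are finitely generated torsion free groups with positive first $L^2$-Betti number. Let $Y$ be a smooth quasi-projective variety and $\psi:\pi_1(Y)\to G$ a surjection with finitely generated kernel. Then $M$ and $Q$ are curve groups, and $\psi$ is induced by a dominant morphism to a polycurve.}

\medskip
The main point of the proofs is that, on a suitable infinite covering of a fibre, every harmonic function with finite Dirichlet integral has a single-valued conjugate. These functions then determine a disc on which the fibre group acts.

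Several ideas are borrowed. The use of $L^2$ forms to construct maps to curves goes back to Gromov \cite{gro}. Lemma \ref{mt} is L\"uck's mapping torus argument \cite{lu}. The disc comes from a theorem of Aleksandrov \cite{al}. Lemma \ref{flat} adapts the determinant argument in Deligne's semisimplicity theorem \cite[4.2.6]{del}. Lemma \ref{red} follows the construction of the Shafarevich map by Campana and Koll\'ar \cite{cam,kol}.

One question is left open. If $n\ge3$ and the conditions of Theorem A fail, we do not know whether $\psi$ must still be induced by a non-dominant morphism to a polycurve.

\section{Notation}

\begin{itemize}
\item A morphism of quasi-K\"ahler manifolds is a holomorphic map which extends meromorphically to the compactifications. A dominant morphism is a differentiable fibre bundle over a dense Zariski open set. Fibres over such a set are called general.
\item Curves are smooth, connected and algebraic. A curve $C$ is hyperbolic if $e(C)<0$. A (smooth) family of curves is the complement, in a smooth proper family, of a possibly empty divisor which is \'etale over the base. The unit disc is $\D$.
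\item A group has {\bf property (B)} if it is finitely generated and torsion free, and $b_1^{(2)}>0$. Curve groups have (B), and (B) passes to subgroups of finite index. A group with (B) is not amenable. It also has property NINF: its non-trivial finitely generated normal subgroups have finite index (\cite[Th\'eor\`eme 6.8]{gab}; for curve groups, \cite[Section 3]{cat}).
\item For a curve group $M$, $\TT(M)$ is the set of conjugacy classes of isomorphisms $\rho$ of $M$ onto lattices of $\Aut(\D)$. Likewise $\BB(M)$ is the set of pairs $(\rho,z)$, $z\in\D$, modulo $\Aut(\D)$. The components of both are Teichm\"uller spaces \cite{bers}, and $\BB(M)/M\to\TT(M)$ is the universal family of curves.
\end{itemize}

We shall use three facts about a finite dimensional Teichm\"uller space $\TT$.
\begin{itemize}
\item[(T1)] Let $u:\D\to\TT$ be holomorphic. For $|t|<1/3$, $u(t)$ is given by a smooth Beltrami coefficient $\mu_t$ on the curve $u(0)$, holomorphic in $t$, with $\|\mu_t\|_\infty\le3|t|$. This follows from Nehari's bound for the Bers embedding, the Schwarz lemma and the Ahlfors--Weill section \cite{nag}.
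\item[(T2)] Two non-constant holomorphic maps to $\TT$ from the universal covering of a smooth algebraic variety coincide if they are equivariant for the same homomorphism to the mapping class group. This is the rigidity theorem of \cite{is}, applied to curves in the variety.
\item[(T3)] A holomorphic map to $\TT$, defined off a proper analytic subset of a connected complex manifold, extends holomorphically with values in $\TT$. Indeed $\TT$ is a bounded domain with a negative plurisubharmonic exhaustion \cite{kru}, so Riemann's extension theorem and the maximum principle apply.
\end{itemize}

\section{$L^2$-homology of polycurve groups}

Let $\UU=\UU(G)$ be the algebra of operators affiliated to the von Neumann algebra of $G$. For a space $Y$ with a homomorphism $\pi_1(Y)\to G$, $H_*(Y,\UU)$ denotes homology with local coefficients.

We recall the following from \cite[Chapters 6 and 8]{lu}. The ring $\UU$ is von Neumann regular. Hence kernels and cokernels of maps between finitely generated projective modules are again finitely generated projective. Such modules have an additive real dimension, which vanishes only for the zero module. Induction from a subgroup is exact and preserves dimension. Restriction to a subgroup of index $d$ multiplies dimension by $d$.

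\begin{lem}\label{mt}
Let $N$ be normal in $G$, and let $\gamma\in G$ have infinite order modulo $N$. Let $P$ be a finitely generated projective $\UU(N)$-module, with an automorphism $s$ which is semilinear for conjugation by $\gamma$. Define $T(u\otimes p)=u\gamma^{-1}\otimes s(p)$ on $\UU(G)\otimes_{\UU(N)}P$. Then $T-1$ is bijective.
\end{lem}

\begin{proof}
Put $L_d=\langle N,\gamma^d\rangle$. We may assume $G=L_1$, so that $\UU(G)=\bigoplus_{i=0}^{d-1}\UU(L_d)\gamma^i$. In the cokernel of $T-1$ we have $u\gamma^i\otimes p=u\otimes s^i(p)$. Over $\UU(L_d)$ the cokernel is therefore a quotient of $\UU(L_d)\otimes P$, so its dimension over $\UU(G)$ is at most $(\dim P)/d$. Since $d$ is arbitrary, the cokernel is zero. The kernel is then zero by additivity.
\end{proof}

We shall apply this to local systems formed by the (co)homology of the fibres of a map to a curve with fundamental group $G/N$. The monodromy has the form $T$, so these local systems have no invariants and no coinvariants.

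For the rest of this section $G$ is a polycurve group of length $n$. It has a finite classifying space, and $e(G)\ne0$.

\begin{lem}\label{van}
For every finite dimensional $\Q$-representation $V$ of $G$ we have $H_j(G,\UU\otimes_\Q V)=0$ for $j\neq n$. In particular $\dim H_n(G,\UU)=|e(G)|>0$.
\end{lem}

\begin{proof}
By induction, the homology of $G_1$ with these coefficients is concentrated in degree $n-1$. By Lemma \ref{mt} the curve group $G/G_1$ has no invariants or coinvariants in it, so $H_0$ and $H_2$ of $G/G_1$ with these coefficients vanish. Now apply the Hochschild--Serre spectral sequence.
\end{proof}

\begin{cor}\label{betti}
Let $\psi:\pi_1(Y)\to G$ be surjective. Assume that the associated covering $\hat Y$ has finite Betti numbers in degrees $\le n-1$. Then $H_j(Y,\UU)=0$ for $j<n$, and $H_n(Y,\UU)\to H_n(G,\UU)$ is surjective.
\end{cor}

\begin{proof}
Consider the spectral sequence
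$$E^2_{pq}=H_p(G,\UU\otimes H_q(\hat Y,\Q))\Rightarrow H_{p+q}(Y,\UU).$$
By Lemma \ref{van} all terms with $p+q<n$ vanish. Hence $E^2_{n0}$ survives.
\end{proof}

\begin{lem}\label{fibre}
Let $f:Y\to C$ be a dominant morphism from a quasi-K\"ahler manifold to a curve with $\pi_1(C)=G/G_1$, and let $\pi_1(Y)\to G$ be a homomorphism lifting $f_*$. For a general fibre $F$, possibly disconnected, consider
$$a:H_{n-1}(F,\UU)\to H_{n-1}(G_1,\UU),\qquad b:H_n(Y,\UU)\to H_n(G,\UU).$$
If $a$ is surjective, so is $b$. If $a=0$, then $b=0$.
\end{lem}

\begin{proof}
We omit $\UU$ from the notation. Realize $K(G,1)$ as a fibration $E\to C$ with fibre $K(G_1,1)$, and the homomorphism by a map $Y\to E$ over $C$. A subscript denotes restriction to a subset of $C$. Let $C^*\subset C$ be an affine open set over which $f$ is a bundle.

Suppose that $a$ is surjective, and consider
\begin{align*}
H_n(Y_{C^*})\to H_1(C^*,H_{n-1}(F))&\to H_1(C^*,H_{n-1}(G_1))\\
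&\to H_1(C,H_{n-1}(G_1))=H_n(G).
\end{align*}
The first map is onto because $C^*$ has the homotopy type of a graph. The second is onto because $\ker a$ has no coinvariants, by Lemma \ref{mt}. The third is onto because $\pi_1(C^*)\to\pi_1(C)$ is. Hence $b$ is surjective.

Suppose that $a=0$, and let $C'=C-\{p\}$ with $p\in C^*$. The Gysin map $H_n(Y)\to H_{n-2}(F)$ takes values in the monodromy invariants, so it vanishes. Thus $H_n(Y_{C'})\to H_n(Y)$ is onto.

Choose a non-empty union $A\subset C'$ of disjoint closed discs containing $C-C^*$ in its interior. Up to homotopy, $C'$ is obtained from $A$ by attaching arcs. The map $H_n(Y_{C'},Y_A)\to H_n(E_{C'},E_A)$ is a sum of copies of $a$, one for each arc, so it is zero. Moreover $H_n(E_A)$ is a sum of copies of $H_n(G_1)=0$, so $H_n(E_{C'})$ injects into $H_n(E_{C'},E_A)$. Therefore $H_n(Y_{C'})\to H_n(E_{C'})$ is zero, and $b=0$.
\end{proof}

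\section{Harmonic functions and mappings to curves}

In this section $F$ is a curve and $\pi_1(F)\to M$ is a surjection onto a group with property (B). We assume that no loop around a puncture lies in the kernel. Let $R\to F$ be the associated covering.

Let $\HH$ be the space of closed real square integrable $1$-forms on $R$, modulo the closure of $dC_c^\infty(R)$. This topological vector space and the pairing $\omega(x,y)=\int x\wedge y$ are unchanged by a quasiconformal change of the complex structure. Each class has a unique harmonic representative \cite[Chapter V]{as}. This gives a scalar product and a complex structure $J=*$ on $\HH$, with $\omega(x,y)=\langle Jx,y\rangle$.

Let $\EE\subset\HH$ be the closed subspace of classes of exact forms. It consists of the differentials of the harmonic functions with finite Dirichlet integral.

\begin{lem}\label{iota}
There is a natural injection $\iota:\HH\to H^1(F,\ell^2M)$, and $\HH$ has finite von Neumann dimension over $M$. Moreover $\iota(\EE)\subset H^1(M,\ell^2M)$ and $\EE\ne0$.
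\end{lem}

\begin{proof}
A closed $L^2$ form on $R$ is a closed form on $F$ with values in the flat bundle $\ell^2M$. Its de Rham class depends continuously on it, by the Poincar\'e inequality. Since $M$ is not amenable, the coboundaries are closed, so $H^1(F,\ell^2M)$ is a finitely generated Hilbert $M$-module. Thus $\iota$ is well defined and continuous, and its injectivity will imply that $\HH$ has finite dimension.

Suppose that a harmonic form $\alpha$ has class zero. Then $\alpha=dg$, where $g$ is square integrable over the preimage of each compact subset of $F$. Take $\chi\in C_c^\infty(F)$ equal to $1$ outside small neighbourhoods of the punctures. Then $d(\chi g)$ lies in the closure of $dC_c^\infty(R)$. The function $(1-\chi)g$ has finite Dirichlet integral, is supported in a disjoint union of half planes, and vanishes near their boundary lines. Truncating it and using a logarithmic cut-off in each half plane shows that its differential lies in that closure too. So $\iota$ is injective.

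By the inflation-restriction sequence, $\iota(x)$ comes from $M$ exactly when $x$ has no periods on $R$, that is, when $x\in\EE$.

Finally, $H^1(M,\ell^2M)$ has positive von Neumann dimension, while $H^1(\langle\gamma\rangle,\ell^2M)$ has dimension zero for $\gamma\neq1$. Hence some non-zero class of $H^1(M,\ell^2M)$ vanishes on the loops around the punctures. It is represented by a closed $\ell^2M$-valued form with compact support in $F$, which gives a non-zero element of $\EE$.
\end{proof}

\begin{prop}\label{disc}
If $J\EE=\EE$, then $\pi_1(F)\to M$ is induced by a morphism $F\to C$ to a hyperbolic curve with $\pi_1(C)=M$. This morphism is unique up to an isomorphism of $C$.
\end{prop}

\begin{proof}
{\em Step 1.} Lift functions on $R$ to the universal covering $\D$, and identify them with their boundary values. Let $\mathcal A\subset L^\infty(\partial\D)$ consist of the bounded real harmonic functions on $R$ with finite Dirichlet integral. Since $\EE\neq0$, $\mathcal A$ contains a non-constant function, by Virtanen's theorem $O_{HD}=O_{HBD}$ \cite[Chapter IV]{as}.

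Let $u\in\mathcal A$. The least harmonic majorant of the subharmonic function $u^2$ is the limit of the solutions of the Dirichlet problem along an exhaustion of $R$. It has finite Dirichlet integral by the Dirichlet principle. On $\D$ it is the Poisson integral of the boundary function $u^2$. Hence $\mathcal A$ is an algebra, and its closed complex span in $L^2(\partial\D)$ is $L^2(\Sigma)$, where $\Sigma$ is the $\sigma$-algebra generated by $\mathcal A$.

By hypothesis, each $u\in\mathcal A$ is the real part of a holomorphic function $f$ on $R$. For real $s$, the real and imaginary parts of $e^{sf}$ lie in $\mathcal A$. So $f=\lim_{s\to0}(e^{sf}-1)/s$ is $\Sigma$-measurable. Therefore the Riesz projection onto the Hardy space $H^2$ preserves $L^2(\Sigma)$, and so it commutes with the conditional expectation onto $\Sigma$.

{\em Step 2.} There is an inner function $\theta$ with $\theta(0)=0$ such that
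\begin{equation}\label{inner}
L^2(\Sigma)\cap H^2=\{a\circ\theta: a\in H^2\}.
\end{equation}
This is Aleksandrov's theorem \cite{al}, and we include a proof. Write $L^2(\Sigma)=\C\oplus V\oplus\overline V$, where $V\ne0$ consists of the functions of $L^2(\Sigma)\cap H^2$ vanishing at $0$. Let $k$ be their least order of vanishing, and let $\theta$ be the conditional expectation of $z^k$. It is a bounded non-zero element of $V$.

For $a,b\in V$ we have $\int ab\bar\theta=\int ab\bar z^k=0$. Taking $b=\theta$ shows that $|\theta|$ is constant, and we rescale so that $|\theta|=1$. The same identity says that $\bar\theta V\perp\overline V$. Thus $V=\theta(\C\oplus V)$, and iteration gives \eqref{inner}.

{\em Step 3.} Being $\Sigma$-measurable, $\theta$ descends to a non-constant holomorphic map $R\to\D$. It preserves Lebesgue measure on the circle, so $\|a\circ\theta\|_\infty=\|a\|_\infty$. The group $M$ preserves $\mathcal A$. By \eqref{inner}, for $m\in M$ we have $\theta\circ m=\rho(m)\circ\theta$ with a unique holomorphic map $\rho(m):\D\to\D$. By uniqueness, $\rho$ is a homomorphism $M\to\Aut(\D)$.

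Take a non-constant bounded holomorphic function $a\circ\theta$ with finite Dirichlet integral on $R$. Take also a small disc $U\subset R$ whose translates are disjoint and on which $\theta$ is injective. Then
$$\sum_{m\in M}\int_{\theta(U)}|(a\circ\rho(m))'|^2<\infty.$$
The terms have a positive lower bound as long as $\rho(m)$ stays in a compact set. Hence $\rho$ has discrete image and finite kernel. The kernel is trivial because $M$ is torsion free.

We obtain a non-constant holomorphic map $F\to C:=\D/\rho(M)$ inducing the given surjection. Negative subharmonic functions on $F$ are constant, so $C$ has no Green function. As $\pi_1(C)$ is finitely generated, $C$ is an algebraic curve. The map is algebraic by the big Picard theorem.

{\em Step 4.} Another such morphism $F\to C'$ lifts to an equivariant map $\theta':R\to\D$ of bounded valence. So $\theta'$ has finite Dirichlet integral, and $\theta'=a\circ\theta$ by \eqref{inner}. The map $a$ descends to a morphism $C\to C'$, of degree $d$ say. The Hurwitz formula gives $e(C)\le d\,e(C')$, with equality only for unramified coverings. Since $e(C)=e(C')<0$, this morphism is an isomorphism.
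\end{proof}

\section{The relative case}

The first two lemmas concern the following situation.
\begin{itemize}
\item[$(*)$] $T\to W$ is an algebraic family of curves over a smooth connected variety, and $\pi_1(T)\to\Gamma$ is a surjection. The image $M_0$ of the fundamental group of a fibre has property (B). No loop around a puncture of a fibre has trivial image.
\end{itemize}
Let $\hat T\to T$ and $\hat W\to W$ be the coverings with groups $\Gamma$ and $\Gamma/M_0$. The fibre $R_w$ of $\hat T\to\hat W$ is the $M_0$-covering of a fibre $F_w$ of $T\to W$.

Parallel transport can be realized by quasiconformal maps. The spaces $\HH_w$ therefore form a flat bundle over $\hat W$, in which $\omega$ and the subspaces $\EE_w$ are flat. The classes in $\iota(\EE_w)$ come from $M_0$, so they extend to $\hat T/M_0$. Since $\iota$ is injective, $\pi_1(\hat W)$ acts trivially on $\EE_w$.

\begin{lem}\label{flat}
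In situation $(*)$, $\pi_1(\hat W)$ fixes each element of $J\EE_w$.
\end{lem}

\begin{proof}
It suffices to show that the orthogonal complements $\EE_w^\perp$ form a flat subbundle. Indeed, $J\EE_w$ is the annihilator of $\EE_w^\perp$ for $\omega$. For $x\in J\EE_w$ and $\gamma\in\pi_1(\hat W)$, the element $\gamma x-x$ then annihilates $\EE_w^\perp$. It also annihilates $\EE_w$, which $\gamma$ fixes pointwise. So it is zero.

Flatness can be checked along algebraic curves in $W$. We may thus assume that $W$ is a hyperbolic curve. Over its universal covering $\D$ we have a fixed space $\HH$ with scalar products $\langle\ ,\ \rangle_t$. We compute them near $t=0$, using the coefficients $\mu_t$ of (T1).

Let $P$ be the orthogonal projection of the $L^2$ forms of type $(0,1)$ on $R_0$ onto the antiholomorphic ones. Let $S$ be the partial isometry which kills the antiholomorphic forms and sends $\bar\partial g$ to $\partial g$ for $g\in C_c^\infty(R_0)$. An $L^2$ form $\beta+\beta'$, with components of types $(1,0)$ and $(0,1)$, is closed exactly when $a=\beta-S\beta'$ is holomorphic. Its class is then $a+P\beta'$.

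The holomorphic $L^2$ forms on $R_t$ are the closed forms $\beta+\mu_t\beta$. Their classes are therefore
$$a+L_ta,\qquad L_t=P\mu_t(1-S\mu_t)^{-1},$$
where $a$ runs over the holomorphic $L^2$ forms on $R_0$.

Define a real operator $A_t$ on $\HH$ by $A_t(\re a)=\re(L_ta)$. It commutes with $M_0$, and $A_0=0$. It is a harmonic function of $t=t_1+it_2$, because $L_t$ is holomorphic. Its derivatives $B_j=\partial A_t/\partial t_j$ at $0$ have norm at most $3$. It is self-adjoint for $\langle\ ,\ \rangle_0$, because the wedge product of two holomorphic forms on $R_t$ is zero.

For a holomorphic form $\xi$ one has $\|\re\xi\|^2=\frac i2\int\xi\wedge\bar\xi$. This gives $\|(1+A_t)x\|_t^2=\|x\|_0^2-\|A_tx\|_0^2$, that is,
\begin{equation}\label{metric}
\langle x,y\rangle_t=\langle(1-A_t)(1+A_t)^{-1}x,y\rangle_0.
\end{equation}

Let $p$ be the orthogonal projection onto $\EE$ at $t=0$. The Gram operator of $\langle\ ,\ \rangle_t$ on $\EE$ is
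$$k_t=1-2pA_tp+2pA_t^2p+O(|t|^3).$$
Let $\tau$ be the von Neumann trace. It is faithful, and it is finite by Lemma \ref{iota}. The $1$-form $\eta=\tau(k_t^{-1}dk_t)$ does not depend on the invariant scalar product used as a reference. The monodromy normalizes $M_0$ and so preserves $\tau$. Hence $\eta$ descends to $W$.

At $t=0$ the norm of $\eta$ is bounded by a universal multiple of $\dim\EE$, and its divergence is
$$\tau(\Delta k_t)-\sum_j\tau\big((\partial_jk_t)^2\big)=4\sum_j\tau\big(pB_j(1-p)B_jp\big)\ge0.$$
Any point of $\D$ can serve as the origin. So $\eta$ is bounded in the hyperbolic metric of $W$ and has non-negative divergence. This metric is complete and has finite area. Integrating against cut-off functions whose gradients tend uniformly to zero, we find that the divergence vanishes. Thus $(1-p)B_jp=0$. By \eqref{metric}, the orthogonal projection onto $\EE$ has derivative zero at $t=0$, and hence at every point.
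\end{proof}

A class $\xi\in H^1(\hat T/M_0,\ell^2M_0)$ determines a class $\hat\xi\in H^1(\hat T,\R)$, through the inclusion $\ell^2M_0\subset\R^{M_0}$.

\begin{lem}\label{residue}
In situation $(*)$, let $\sigma:\D-\{0\}\to\hat T$ be a holomorphic map. Assume that its projection to $T$ extends to a holomorphic map of $\D$ into an algebraic compactification of $T$. Then $\sigma^*\hat\xi=0$ for every $\xi$.
\end{lem}

\begin{proof}
Pull the family back to the punctured disc. We get a surface $S^*$ with a section and with a map to $\hat T/M_0$. After shrinking the disc, complete $S^*$ to a smooth surface, proper over the disc, by adding a simple normal crossings divisor. After further blow-ups the section meets this divisor transversally at a smooth point.

Let $S$ be obtained by removing all the boundary components whose meridians are non-trivial in $M_0$. These include the horizontal components, but not the component met by the section. The $M_0$-covering of $S^*$ extends to a covering $\hat S\to S$.

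For an irreducible component $D$ of the central fibre of $\hat S$, let $m_D$ be its multiplicity and $\res(D)$ the period of $\hat\xi$ on its meridian. It suffices to show that $r(D)=\res(D)/m_D$ vanishes for all $D$.

The function $g\mapsto\res(gD)$ on $M_0$ is the value of $\xi$ on a meridian in $S^*$, so it is square summable. There are finitely many orbits of components. Hence, for each $\epsilon>0$, only finitely many $D$ satisfy $|r(D)|\ge\epsilon$. Also $r(D)=0$ if $D$ has infinite stabilizer.

If the stabilizer is finite, it is trivial, and $D$ is isomorphic to its image in $S$. This image is compact, since otherwise its fundamental group would contain the meridian of a removed component. So $r(D)\ne0$ implies that $D$ is compact.

By the Gysin sequence, the locally finite divisor $\sum\res(D')D'$ has class zero in $H^2(\hat S,\R)$. So does the fibre $\sum m_{D'}D'$. For compact $D$ it follows that
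$$\sum_{D'\ne D}m_{D'}\,(D'\cdot D)\,\big(r(D')-r(D)\big)=0.$$
Suppose that $r$ takes a positive value. Then its maximum is attained on finitely many components, all compact. By the last formula their union is a connected component of the central fibre. The nearby fibres of $\hat S$ then have a compact component. This is impossible, because they are the connected non-compact surfaces $R_w$. The same argument applies to $-r$.
\end{proof}

We come to the step on which Theorem A is built.

\begin{teo}\label{step}
Let $g:Y\to Z$ be a dominant morphism from a quasi-K\"ahler manifold to a smooth quasi-projective variety. Let
$$1\to M\to\Gamma\to\pi_1(Z)\to1$$
be exact, and let $\psi:\pi_1(Y)\to\Gamma$ be a surjection lifting $g_*$, with finitely generated kernel $K$. Assume that
\begin{itemize}
\item[1)] either $M$ is a curve group, or $M$ has property {\rm(B)} and $\dim Y=\dim Z+1$;
\item[2)] $\psi$ is non-trivial on $\pi_1(F)$, where $F$ is a connected component of a general fibre of $g$.
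\end{itemize}
Then $M$ is a curve group, and the sequence is the homotopy sequence of an algebraic family of hyperbolic curves $Z'\to Z$. Moreover $\psi$ is induced by a dominant morphism $Y\to Z'$ over $Z$.
\end{teo}

The group $M_0=\psi(\pi_1(F))\subset M$ is finitely generated and normal in $\Gamma$, and it does not depend on $F$. By NINF it has finite index in $M$. We first reduce to fibres of dimension one.

\begin{lem}\label{red}
Under these assumptions there are dense Zariski open sets $Y^\circ\subset Y$ and $Z^\circ\subset Z$, and a factorization of $g$ into dominant morphisms
$$Y^\circ\xrightarrow{\ q\ }T\longrightarrow W\longrightarrow Z^\circ,$$
with the following properties. The map $W\to Z^\circ$ is finite \'etale, $q_*$ is surjective, and the restriction of $\psi$ to $\pi_1(Y^\circ)$ factors through a surjection $\pi_1(T)\to\Gamma$ satisfying $(*)$.
\end{lem}

\begin{proof}
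Extend $g$ to a holomorphic map $X\to\bar Z$, with $X$ compact K\"ahler and $\bar Z$ projective. If $\dim F=1$, put $\bar T=X$.

Otherwise $M_0$ is a curve group. Every character $\chi$ in the connected torus $\Hom(M_0,\C^*)$ then satisfies $H^1(F,\C_\chi)\ne0$. By Arapura's theorem \cite[Proposition V.1.7]{ara}, a positive dimensional component through $1$ of the locus $\{H^1(F,\C_\chi)\ne0\}$ is pulled back under a morphism $p$ from $F$ onto a curve, with connected general fibres. The fundamental group of a general fibre of $p$ therefore maps to a finitely generated normal subgroup of $M_0$ contained in $[M_0,M_0]$. By NINF this subgroup is trivial.

Call an irreducible compact subvariety $A\subset X$ of dimension $\dim F-1$ {\em null} if it meets $Y$, maps to a point of $Z$, and $\psi$ is trivial on $\pi_1(A_{\rm reg}\cap Y)$. The closures of the general fibres of $p$ are null. A null subvariety of $\bar F$ cannot dominate the target of $p$, for then its fundamental group would map to a subgroup of finite index of $M_0$. So, for every general $F$, exactly one null subvariety passes through a general point of $F$.

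The cycle space of $X$ has countably many components, and they are compact \cite{fuj}. Stratify them so that the universal family, its intersection with $Y$ and the singular loci of its members are topologically locally trivial over each stratum. Then the null subvarieties are parametrized by a countable union of strata. By Baire's theorem, the members of one such stratum sweep out a dense subset of $X$. The incidence variety over its closure $\bar T$ maps bimeromorphically to $X$, by the uniqueness just noted. We get a meromorphic map $q:X\dashrightarrow\bar T$ over $\bar Z$ whose general fibres are null, with $\dim\bar T=\dim Z+1$.

In both cases we may take $\bar T$ smooth and $\bar T\to\bar Z$ holomorphic. Choose $Y^\circ$ and a divisor $D\subset \bar T$ so that $q:Y^\circ\to T=\bar T-D$ is a bundle with connected fibres. Then $\psi$ factors through $\pi_1(T)$. The components of the general fibres of $T\to\bar Z$ are hyperbolic, since their fundamental groups map onto $M_0$. So $K_{\bar T}+D$ is ample on the general fibres of $\bar T\to\bar Z$. By Grauert's direct image theorem and the projectivity of $\bar Z$, $\bar T$ is Moishezon, and we may assume it projective.

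Take the Stein factorization of $\bar T\to\bar Z$ and restrict to a small $Z^\circ$. We obtain a family of curves $T\to W$ with $W\to Z^\circ$ finite \'etale. Finally, add to $T$ those components of the divisor of punctures whose meridians are trivial in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
We use the factorization of Lemma \ref{red}. Let $\hat Y\supset\hat Y^\circ$ be the $\Gamma$-coverings of $Y\supset Y^\circ$.

{\em Step 1: $J\EE_w=\EE_w$ for all $w\in\hat W$.} Since $H^0(F_w,\ell^2M_0)=0$, the Leray spectral sequence identifies $H^1(\hat T/M_0,\ell^2M_0)$ with the invariants of $\pi_1(\hat W)$ in $H^1(F_w,\ell^2M_0)$. By Lemma \ref{flat}, each $x\in J\EE_w$ thus extends to a unique class $\xi$.

The kernel of $\pi_1(\hat Y^\circ)\to\pi_1(\hat Y)=K$ is normally generated by meridians of divisors. Since $q$ is meromorphic, Lemma \ref{residue} applies to small discs transversal to these divisors. Hence the pull-back of $\hat\xi$ to $\hat Y^\circ$ lies in the finite dimensional space $\Hom(K,\R)$. This pull-back determines $\hat\xi$, because $q_*$ is surjective, and $\hat\xi$ determines the periods of $x$ on $R_w$.

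It follows that $\EE_w\cap J\EE_w$ has finite codimension in $J\EE_w$. Its orthogonal complement in $J\EE_w$ is a finite dimensional $M_0$-invariant space of $L^2$ forms. Such a space is zero, as $M_0$ is infinite. So $J\EE_w\subset\EE_w$, and equality follows from $J^2=-1$.

{\em Step 2: holomorphic dependence.} Proposition \ref{disc} gives morphisms $F_w\to C_w=\D/\rho_w(M_0)$, with lifts $\theta_w:R_w\to\D$. Define
\begin{align*}
h&:\hat W\to\TT(M_0), & h(w)&=[\rho_w],\\
\Theta&:\hat T\to\BB(M_0), & \Theta(x)&=[\rho_w,\theta_w(x)]\quad(x\in R_w).
\end{align*}
By uniqueness these maps are $\Gamma$-equivariant, where $\Gamma$ acts on $M_0$ by conjugation.

The family $T\to W$ is defined over a countable algebraically closed field $k\subset\C$. Choose $w$ lying over a $k$-generic point of $W$, and spread out the morphism $F_w\to C_w$. We get a smooth connected variety $V$ dominating $W$, a family of curves $\mathcal C\to V$, and a morphism $T\times_WV\to\mathcal C$ over $V$ having $F_w\to C_w$ as one of its fibres.

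Both families are topologically locally trivial, and the kernel of $\pi_1(F_w)\to M_0$ is invariant under monodromy. So every fibre of this morphism induces the given surjection onto $M_0$. By uniqueness, every fibre is the map of Proposition \ref{disc}. After replacing $V$ by a subvariety and shrinking $Z^\circ$, we may assume that $V\to W$ is finite \'etale. The universal property of Teichm\"uller space now shows that $h$ and $\Theta$ are holomorphic.

{\em Step 3: descent.} Let $\tilde Z$ be the universal covering of $Z$, and $\tilde Z^\circ$ the preimage of $Z^\circ$. The map $\hat W\to\tilde Z^\circ$ is a finite covering. We claim that $h$ is constant on its fibres.

This is clear if $h$ is constant. Otherwise consider a component of $\hat W\times_{\tilde Z^\circ}\hat W$. Its quotient by its stabilizer in $\Gamma/M_0$ is a finite \'etale covering of $W$. The composites of $h$ with the two projections are non-constant, and they are equivariant for the same action of this stabilizer. They coincide by (T2), which proves the claim.

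In particular $M$ fixes each class $[\rho_w]$. A lattice has trivial centralizer in $\Aut(\D)$, so $\rho_w$ extends uniquely to $M$. The extension has a lattice as its image, and its kernel is finite, hence trivial. Thus $M$ is a curve group.

Restriction to $M_0$ embeds each component of $\TT(M)$ as a closed submanifold of $\TT(M_0)$, and likewise for $\BB$. So $h$ and $\Theta\circ q$ give equivariant holomorphic maps $\tilde Z^\circ\to\TT(M)$ and $\hat Y^\circ\to\BB(M)$.

{\em Step 4: extension.} By (T3) these maps extend to $\tilde Z$ and to $\hat Y$. The fibre product $\tilde Z\times_{\TT(M)}\BB(M)$ is a disc bundle over $\tilde Z$, on which $\Gamma$ acts freely and properly. Its quotient $Z'$ is a holomorphic family of hyperbolic curves over $Z$ with the required homotopy sequence. The equivariant map from $\hat Y$ descends to a holomorphic map $Y\to Z'$ over $Z$ inducing $\psi$. It is dominant, because the maps $\theta_w$ are not constant.

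It remains to check algebraicity. Over $V$, the family $Z'$ is a fibrewise finite quotient of $\mathcal C$. The automorphism scheme of $\mathcal C$ is finite and unramified over $V$, so this quotient is algebraic. A holomorphic map of smooth varieties is algebraic if its composite with some dominant morphism to its source is algebraic. Applied to the classifying map of $Z'$, on a finite \'etale covering of $Z$ carrying a level structure, this shows that $Z'\to Z$ is algebraic. Applied to $T\to Z'$, it shows that this map is algebraic too. Since $q$ is a morphism, so is $Y\to Z'$.
\end{proof}

\section{Polycurves and good open sets}

\begin{proof}[Proof of Theorem A]
Suppose that $\pi_1(Y)\to G/G_k$ is induced by a dominant morphism to a polycurve $Z_k$. Choose a general point of $Z_k$. For $i\le k$ let $z_i$ be its image in $Z_i$, and let $Y_i$ be the fibre of $Y\to Z_i$ over $z_i$. Consider the maps
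$$a_i:H_{n-i}(Y_i,\UU)\to H_{n-i}(G_i,\UU).$$
For $i<k$, each component of $Y_i$ dominates the fibre of $Z_{i+1}\to Z_i$ over $z_i$. This fibre is a curve with fundamental group $G_i/G_{i+1}$, and $Y_{i+1}$ is a general fibre of the map from $Y_i$ to it. We apply Lemma \ref{fibre} to $G_i$ and $Y_i$; its proof does not use the connectedness of the source. Thus $a_i$ is surjective if $a_{i+1}$ is, and $a_i=0$ if $a_{i+1}=0$.

If 1) holds, take $k=n$. The map $a_n$ is surjective because $Y_n\neq\emptyset$. Hence $a_0$ is surjective, which is 2). By Lemma \ref{van}, 2) implies 3).

Assume 3). We construct $Y\to Z_k$ by induction, starting from the point $Z_0$. Let $k<n$. Since $a_0\ne0$, we have $a_k\ne0$. The group $G_{k+1}$ has length $n-k-1$, so $H_{n-k}(G_{k+1},\UU)=0$. Therefore the fundamental group of some component of $Y_k$ does not map into $G_{k+1}$. The kernel of $\pi_1(Y)\to G/G_{k+1}$ is finitely generated, being an extension of $G_{k+1}$ by $\ker\psi$. Theorem \ref{step}, with $\Gamma=G/G_{k+1}$ and $M=G_k/G_{k+1}$, now gives $Y\to Z_{k+1}$. This proves 1).

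The last assertions follow from Corollary \ref{betti}. For $n\le 2$ its hypothesis holds because $\ker\psi$ is finitely generated.
\end{proof}

\begin{ex}\label{sharp}
Let $Z$ be a product of $n\ge3$ compact hyperbolic curves, and $Y\subset Z$ a smooth ample divisor. By the Lefschetz theorem $\pi_1(Y)\cong\pi_1(Z)$, and the universal covering of $Y$ is $(n-2)$-connected. But $Y$ dominates no variety of dimension $n$. So $n-1$ cannot be replaced by $n-2$ in Theorem A.
\end{ex}

To recognize when the morphism of Theorem A is an isomorphism we need one more lemma.

\begin{lem}\label{cons}
Let $Z$ be a polycurve with fundamental group $G$, and let $\KK$ be a bounded algebraically constructible complex of $\Q$-vector spaces on $Z$. If $H_c^*(Z,\KK\otimes\UU)=0$, then $\KK$ is acyclic.
\end{lem}

\begin{proof}
We use induction on $\dim Z$, the case of a point being clear. Let $f:Z\to C=Z_1$ be the projection, and put $\FF^q=R^qf_!(\KK\otimes\UU)$. The stalk at $t$ is $H_c^q(f^{-1}(t),\KK\otimes\UU)$. It is induced from a finitely generated projective $\UU(G_1)$-module. The sheaf $\FF^q$ is locally constant, of dimension $r$ say, outside a finite set $B$.

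The group $H_c^2(C,\FF^q)$ consists of the coinvariants of this local system, so it vanishes by Lemma \ref{mt}. The Leray spectral sequence therefore degenerates, and $H_c^*(C,\FF^q)=0$ for all $q$. In particular $\FF^q$ has no section supported at a point, so every stalk injects into the general one. Hence
$$0=\sum_j(-1)^j\dim H_c^j(C,\FF^q)=r\,e(C-B)+\sum_{t\in B}\dim\FF^q_t\le r\,e(C).$$
Since $e(C)<0$, we get $r=0$, and all the stalks vanish. The inductive hypothesis now applies to every fibre of $f$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly 1) implies 2), and 2) implies 3).

Assume 3). Theorem A gives a dominant morphism $\phi:Y\to Z$, which is generically finite. A K\"ahler compactification of $Y$ is then Moishezon, hence projective, and $\phi$ is algebraic. Let $\KK$ be the cone of the trace map $R\phi_!\Q_Y\to\Q_Z$. By Poincar\'e duality and the projection formula, 3) says that $H_c^*(Z,\KK\otimes\UU)=0$. By Lemma \ref{cons}, every fibre of $\phi$ has the compactly supported cohomology of a point. A variety of dimension $d>0$ has $H_c^{2d}\neq0$, so every fibre is a single point. Thus $\phi$ is bijective, and therefore an isomorphism.

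Now let $n=2$. By Corollary \ref{betti}, $H_j(Y,\UU)$ and its dual $H^j(Y,\UU)$ vanish for $j\le1$, and $H_2(Y,\UU)\to H_2(G,\UU)$ is onto. Also $H_4(Y,\UU)=H_c^0(Y,\UU)=0$.

Write $Y$ as the interior of a compact manifold with boundary $\partial$. The components of $\partial$ correspond to the ends of $Y$. The exact sequence of the pair gives
$$H_3(Y,\UU)\cong H_c^1(Y,\UU)\cong H^0(\partial,\UU).$$
Since $G$ is torsion free, this module vanishes exactly when every end has non-trivial image in $G$. In that case $\dim H_2(Y,\UU)=e(Y)$, so the surjection in degree $2$ is bijective exactly when $e(Y)=e(G)$. Hence 3) and 4) are equivalent.
\end{proof}

\begin{oss}
Neither half of 4) can be omitted. Blowing up a point of a two-dimensional polycurve preserves the group and the ends. Deleting a point afterwards restores the Euler number.
\end{oss}

\section{Restrictions for the fibre group and its monodromy}

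\begin{proof}[Proof of Theorem C]
We first show the following. If $Y$ is quasi-projective, then in Theorem \ref{step} property (B) suffices to conclude that $M$ is a curve group, whatever the dimension $d$ of $F$.

Embed $Y$ in $\PP^N$, and let $\Lambda$ be the variety of $(d-1)$-tuples of hyperplanes. Let $Y'\subset Y\times\Lambda$ be the incidence variety. It is a bundle over $Y$ with simply connected fibres, so $\pi_1(Y')=\pi_1(Y)$. Also $\pi_1(Z\times\Lambda)=\pi_1(Z)$. The morphism $Y'\to Z\times\Lambda$ is dominant of relative dimension one. By the Lefschetz theorem for quasi-projective varieties \cite{gm}, the fundamental group of a general curve section of $F$ maps onto $\pi_1(F)$. So Theorem \ref{step} applies to $Y'\to Z\times\Lambda$, and $M$ is a curve group.

Apply this first to $\pi_1(Y)\to Q$, with $Z$ a point. We find that $Q$ is a curve group. By \cite{cat,ce}, $\pi_1(Y)\to Q$ is then induced by a pencil $Y\to C$ without multiple fibres, and its kernel is the image of the fundamental group of a general fibre. This kernel maps onto $M$. A second application, with $Z=C$, shows that $M$ is a curve group. Theorem A gives the rest.
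\end{proof}

\begin{cor}
Let $G$ be a polycurve group of length $n$.
\begin{itemize}
\item[1)] $G$ is the fundamental group of an aspherical quasi-K\"ahler manifold, of any dimension, if and only if it is the fundamental group of a polycurve, compatibly with the subgroups $G_i$.
\item[2)] For $n=2$ this is so as soon as $G$ is the quotient of $\pi_1(Y)$, with $Y$ quasi-K\"ahler, by a finitely generated normal subgroup.
\item[3)] In the situation of 2), suppose that $G_1$ is free. Then $Y$ is not compact, and the monodromy $G/G_1\to{\rm Out}(G_1)$ takes values in the mapping class group of a punctured surface with fundamental group $G_1$.
\end{itemize}
\end{cor}

\begin{proof}
Polycurves are aspherical, so 1) and 2) follow from Theorem A. In 3) the fibres of $Z\to Z_1$ are punctured curves, which gives the statement on the monodromy. Moreover $Z$ is not compact, so no compact manifold dominates it.
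\end{proof}

\begin{ex}
Let $G$ be an extension of a curve group by $\F_r$. Suppose that one element of $G$ acts on $\F_r$ with no non-trivial periodic conjugacy class. A mapping class permutes the classes of the loops around the punctures. Hence no quasi-K\"ahler group maps onto $G$ with finitely generated kernel.
\end{ex}

\begin{oss}
Nicol\'as \cite{nic} asks whether a non-abelian free group of finite rank can be normal in the fundamental group of a compact K\"ahler manifold. Part 3) excludes this when the quotient is a curve group. For general quotients our method does not apply, because assumption 2) of Theorem \ref{step} need not hold.
\end{oss}

\end{document}
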